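\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tl}{\triangleleft}
\newcommand{\R}{\mathcal{R}}
\newcommand{\DC}{\mathcal{DC}^*}
\newcommand{\Rq}{\mathbb{R}_q^N}
\newcommand{\Uq}{U_qso(N)}

\begin{document}

\title{The half twist and the $\star$-structure of the differential calculus
on the quantum Euclidean spaces $\Rq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fiore's theorem that, for positive $q$, the nonlinear
$\star$-structure of the $\Uq$-covariant differential calculus on $\Rq$ can be
written through the ribbon element, its square root and the vector field
matrix $Z$. On the polynomials of a given degree the inverse square root of the
ribbon element is, up to a power of $q$, the half twist braid. The formula for
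the conjugate derivatives then becomes an identity between braids, and the
formula for the conjugate differentials is a double braiding. Neither spherical
harmonics nor an explicit realization of $Z$ are needed. The proof applies both
to formal $\ln q$ and to every real $q>0$.
\end{abstract}

\bigskip
MSC-class: 81R50; 81R60; 17B37; 20F36.

\section{Introduction}

Covariant differential calculi on quantum spaces usually come in pairs, one
built on a braid matrix $\hat R$ and the other on its inverse. On the quantum
Euclidean space $\Rq$ \cite{FRT,CSW,Ogi}, with $q$ real, complex conjugation
exchanges the two. Ogievetsky and Zumino \cite{OZ} expressed the second calculus
in terms of the first, and so obtained a $\star$-structure which is nonlinear in
the derivatives and differentials. Fiore \cite[Theorem 1]{Fio} later discovered
that for $q>0$ it takes a very simple form. In particular
\[
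\partial^{i\,\star}=-\tilde v'{}^{-1}\partial^h\,\tilde v'\,g_{hi},
\qquad\qquad d^{\star}=-\tilde v'\,d\,\tilde v'{}^{-1},
\]
where $\tilde v'$ realizes the square root of the ribbon element of $\Uq$
extended by dilatations. His construction of Hermitean momenta and Laplacians
on $\Rq$ rests on this theorem (see also the report \cite{FioRep}).

The proof in \cite{Fio}, the only one we know of, evaluates the derivatives on
products of a radial function and a spherical harmonic. It uses the symmetric
trace-free projectors of all orders, the eigenvalues of the ribbon element on
the harmonics, and the decomposition of a coordinate times a harmonic. To treat
the differentials it also uses a closed expression for the vector field matrix,
found from an Ansatz, and a frame of 1-forms.

A simpler route is suggested by the case of one variable. If
$\partial x=1+q^2x\partial$ and $\hat\partial x=1+q^{-2}x\hat\partial$, the two
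derivatives send $x^n$ to
\[
(1+q^2+\dots+q^{2n-2})\,x^{n-1},\qquad\qquad
(1+q^{-2}+\dots+q^{2-2n})\,x^{n-1}.
\]
The first sum is $q^{2n-2}$ times the second, read backwards. Hence
$\hat\partial K=K\partial$, where $Kx^n=q^{n(n-1)}x^n$. The operator $K$
reverses the order of the $n$ factors $x$, at the price of one $q^2$ for each
crossing.

In this work we show that the same argument works on $\Rq$ once the number $q^2$
is replaced by the matrix $q\hat R$. Then $K$ is the half twist braid. Its square
is the full twist, which acts as the inverse ribbon element up to a power of
$q$, and this is why a square root of the ribbon element appears.

Several ingredients are known. Up to the sign $(-1)^n$, $K$ is the braided
antipode, and Majid \cite[Corollary 5.2]{Maj} showed that the latter intertwines
the two kinds of derivatives. Our Lemma \ref{inter} is his result, reproved with
Garside's relation \cite{Gar}. The link between the full twist and the ribbon
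element goes back to \cite{Dri,RT}. The positivity of $K$ in Lemma \ref{root} is
closely related to the commutativity of quantum symmetric algebras \cite{BZ} for
the unitarized braiding, which Chirvasitu and Tucker-Simmons \cite{CTS} proved for
transcendental $q>0$, also by letting $q\to1$. The final passage to $d^\star$
and $\theta^\star$ follows \cite{Fio}. Our contribution is to identify Fiore's
operator with Majid's, and to obtain $\xi^{i\,\star}$ directly from the braiding.
No lemma of \cite{Fio} is used.

Section \ref{preli} fixes the notation, which is that of \cite{Fio}, and lists
the standard facts we need. Section \ref{simi} states the theorem, and the
appendix proves it.

\section{Preliminaries}\label{preli}

\subsection{The calculus on $\Rq$ and its conjugate}

The braid matrix $\hat R$ of $SO_q(N)$ is real and symmetric. The metric
$g_{ij}=g^{ij}$ is real and is its own inverse. One has \cite{FRT}
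\begin{equation}\label{proj}
\hat R=q\mathcal P_s-q^{-1}\mathcal P_a+q^{1-N}\mathcal P_t,\qquad\qquad
g_{ij}\hat R^{ij}_{hk}=q^{1-N}g_{hk},
\end{equation}
with complementary projectors $\mathcal P_s,\mathcal P_a,\mathcal P_t$. The
algebra $\DC$ \cite{CSW,Ogi} has generators $x^i,\xi^i$ and
$\partial_i=g_{ij}\partial^j$, subject to
\begin{gather}
\mathcal P_a{}^{ij}_{hk}x^hx^k=0,\qquad
(\mathcal P_s+\mathcal P_t)^{ij}_{hk}\xi^h\xi^k=0,\qquad
\mathcal P_a{}^{ij}_{hk}\partial_j\partial_i=0,\label{xx}\\
x^h\xi^i=q\hat R^{hi}_{jk}\xi^jx^k,\qquad\qquad
\partial^h\xi^i=q^{-1}\hat R^{hi}_{jk}\xi^j\partial^k,\label{xxi}\\
\partial_ix^j=\delta_i^j+q\hat R^{jh}_{ik}x^k\partial_h.\label{dx}
\end{gather}
We put $a\cdot b=g_{ij}a^ib^j$, $d=\xi\cdot\partial$, $r^2=x\cdot x$ and
$k=q-q^{-1}$.

Let $F=\bigoplus_nF_n$ be the algebra of polynomials in the $x^i$, graded by
degree. The ordered monomials form a basis of $F$, and the structure constants
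depend continuously on $q>0$ (see \cite{Ogi} and \cite[Sect.~9.3]{KS}). Let
$\bigwedge^*$ be the algebra generated by the $\xi^i$, and
$\Omega^*=F\bigwedge^*$.

An element $\mathcal O\in\DC$ acts on $\omega\in\Omega^*$ as follows: in
$\mathcal O\omega$ move the derivatives to the right, and drop the terms which
still contain some. The result is written $\mathcal O\omega|$. By \eqref{xxi},
\begin{equation}\label{ext}
\mathcal O f\alpha|=(\mathcal Of|)\,\alpha,\qquad\qquad
f\in F,\quad\alpha\in\textstyle\bigwedge^*.
\end{equation}
The dilatation $\Lambda$ acts on $F_n$ as $q^{-n}$, and \cite{Ogi,OZ}
\[
\Lambda^{-2}=1+qk\,x\cdot\partial+
\frac{q^Nk^2}{(1+q^{N-2})^2}\,r^2\,\partial\cdot\partial .
\]
An element of $\DC$ is determined by its action on $F$.\footnote{Put the
derivatives on the right, let $n$ be the lowest order in the $\partial_i$ that
occurs, and act on $F_n$. It is enough that the pairing of $F_n$ with the
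polynomials of degree $n$ in the $\partial_i$, a space of the same dimension, be
nondegenerate. This is classical at $q=1$, hence true for formal $\ln q$. For a
number $q\ne1$ it follows by induction: if $f\in F_n$, $n>0$, is killed by all
$\partial_i$, then $q^{2n}f=\Lambda^{-2}f|=f$, so $f=0$.}

The $\star$-structure is the antilinear, order-reversing involution given by
\cite{OZ}
\begin{equation}\label{star}
x^{i\,\star}=x^jg_{ji},\qquad \xi^{i\,\star}=\hat\xi^jg_{ji},\qquad
\partial^{i\,\star}=-q^{-N}\hat\partial^jg_{ji},
\end{equation}
where
\begin{equation}\label{OZ}
\begin{aligned}
\hat\partial^i&=\Lambda^2\Big[\partial^i+
\frac{qk}{1+q^{2-N}}\,x^i\,\partial\cdot\partial\Big],\\
\hat\xi^i&=q^N\Lambda^{-2}\Big[\xi^i+q^{-1}k\,x^id-k\Big(q^{1-N}\xi\cdot x+
\frac{q^{-2}k}{1+q^{N-2}}\,r^2d\Big)\hat\partial^i\Big].
\end{aligned}
\end{equation}
We shall not compute with these expressions. From them we read off
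\begin{equation}\label{vac}
\hat\partial_i1|=0,\qquad\qquad\hat\xi^i1|=q^N\xi^i .
\end{equation}
The $\star$-images of \eqref{dx} and of the first relation \eqref{xxi} are
\cite[(3.1), (4.2)]{OZ}
\begin{equation}\label{hat}
\hat\partial_ix^j=\delta_i^j+q^{-1}\hat R^{-1}{}^{jh}_{ik}x^k\hat\partial_h,
\qquad\qquad \hat\xi^hx^i=q\hat R^{hi}_{jk}x^j\hat\xi^k .
\end{equation}

Adjoining to $F$ the real central elements $r^{\pm1}$, of degree $\pm1$, gives an
algebra $\bar F$. For $s\in\mathbb Z$,
\begin{equation}\label{rs}
r^s\xi^i=q^s\xi^ir^s,\qquad
\partial^ir^s=(1+q^{2-N})\frac{q^s-1}{q^2-1}\,x^ir^{s-2}+q^sr^s\partial^i .
\end{equation}
The 1-form $\theta$ is the ``Dirac operator'' of the calculus, for which
$\xi^i=-[\theta,x^i]$. It is a real multiple of $r^{-2}x\cdot\xi$
\cite[Sect.~3]{CFM}, hence of $\xi\cdot(r^{-2}x)$. Its normalization plays no role.

\subsection{$\Uq$ and its action}

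$\DC$ is a right $\Uq$-module algebra, and $r$ is invariant. We call $\sigma^i$ a
\emph{vector} if $\sigma^i\tl u=\rho^i_j(u)\sigma^j$ for all $u\in\Uq$, with $\rho$
the $N$-dimensional representation. The $x^i,\xi^i,\partial^i,\hat\partial^i$ are
vectors. With $S$ the antipode, invariance of the metric reads
\begin{equation}\label{Srho}
\rho^j_h(u)\,g_{ji}=g_{hj}\,\rho^j_i(Su).
\end{equation}
The universal matrix $\R=\R^{(1)}\otimes\R^{(2)}$ defines the braiding
\[
\Psi(a\otimes b)=(b\tl\R^{(1)})\otimes(a\tl\R^{(2)}),\qquad
\Psi(x^i\otimes x^j)=\hat R^{ij}_{hk}\,x^h\otimes x^k .
\]
The double braiding $\Psi^2$ is the action of
$T=\R_{21}\R=T^{(1)}\otimes T^{(2)}$. From $(S\otimes S)\R=\R$ we have
$(S\otimes S)T=T_{21}$. The vector field matrix is
$Z^i_j=T^{(1)}\rho^i_j(T^{(2)})$.

The ribbon element $w$ is central and satisfies \cite{Dri,RT}
\begin{equation}\label{ribbon}
\Delta(w)=(w\otimes w)\,T^{-1},\qquad Sw=w,\qquad \epsilon(w)=1 .
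\end{equation}
On the finite-dimensional irreducible modules (of type 1) it acts as the positive
scalar $q^{-C}$, where $C$ is the classical Casimir. On vectors this scalar is
$q^{1-N}$. We write $v=q^{-C/2}$ for the positive square root of $w$.

For $u\in\Uq$ let $u'$ be the operator $u'f|=f\tl S^{-1}u$ on functions, extended
to forms by \eqref{ext}. It can be realized in terms of $x,\partial,\Lambda$
\cite{Fio95,CZ}. For any $\sigma$ built from $x,\partial,\Lambda,r$, the module
algebra property gives
\begin{equation}\label{cross}
\sigma\,u'=u'_{(1)}\,(\sigma\tl u_{(2)}).
\end{equation}
Finally define $\eta'$ by $q^{\eta'}=q^{-N/2}\Lambda$, so that $\eta'=-(n+N/2)$ in
degree $n$, and put
\begin{equation}\label{tilde}
\tilde w'=w'\,q^{-\eta'^2},\qquad\qquad \tilde v'=v'\,q^{-\eta'^2/2}.
\end{equation}

``Positive $q$'' can be understood in two ways, and we treat both. In the
\emph{formal} reading $q=e^h$, the algebras are completed over $\mathbb C[[h]]$,
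and $\Lambda^{\pm1}$ and the primed elements belong to $\DC$. In the
\emph{numerical} reading $q>0$ is a number, and these elements are adjoined as
operators on forms. In either reading an identity may be checked by acting on
functions.

\section{The $\star$-structure in terms of the ribbon element}\label{simi}

\begin{theorem}[Fiore]\label{main}
For positive $q$, formal or numerical, the $\star$-structure
\eqref{star}--\eqref{OZ} satisfies
\begin{align}
x^{i\,\star}&=x^hg_{hi},\label{T1}\\
\xi^{i\,\star}&=q^N\xi^hg_{hj}\,Z'{}^j_i\,\Lambda^{-2},\label{T2}\\
\partial^{i\,\star}&=-q^{\frac{1-N}2}\,v'{}^{-1}\partial^hg_{hi}\,v'\Lambda
=-\tilde v'{}^{-1}\partial^h\,\tilde v'\,g_{hi},\label{T3}\\
d^\star&=-\tilde v'\,d\,\tilde v'{}^{-1},\label{T4}\\
\theta^\star&=\tilde w'\,\theta\,\tilde w'{}^{-1}.\label{T5}
\end{align}
\end{theorem}

The appendix contains the proof, preceded by two lemmas on the half twist $K$.
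The first of them also gives a meaning to the weight used in the scalar products
of \cite{Fio}: on polynomials,
\[
\tilde v'{}^{-1}=q^{N^2/8}\,\Lambda^{-N}K .
\]
Moreover, comparing the coefficients of $\xi^h$ in \eqref{T2} and \eqref{OZ}
expresses $Z'$ through $x,\partial,\Lambda$. That expression is an input of the
original proof \cite[Proposition 1]{Fio}, whereas here it is a consequence. We do
not revisit the functional-analytic applications made in \cite{Fio}.

\appendix
\section{Appendix}

\subsection{Two lemmas on the half twist}

Let $V=F_1$, let $\pi:V^{\otimes n}\to F_n$ be the multiplication, and let $s_j$
act as $q\Psi$ on the factors $j,j+1$ of $V^{\otimes n}$. The $s_j$ obey the braid
relations. By \eqref{proj} and \eqref{xx}, $\ker\pi=\sum_j\ker(s_j+1)$. The half
twist is defined by $B_0=B_1=1$ and
\begin{equation}\label{B}
B_n=(1\otimes B_{n-1})\,s_1s_2\cdots s_{n-1}.
\end{equation}
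It satisfies Garside's relation \cite{Gar}\footnote{Indeed, \eqref{B} is a reduced
word for the longest permutation, and all reduced words for a permutation give
the same braid. Hence $B_n=s_{n-j}U=Us_j$ with one and the same $U$, and
$B_ns_j=s_{n-j}Us_j=s_{n-j}B_n$.}
\begin{equation}\label{G}
B_n\,s_j=s_{n-j}\,B_n .
\end{equation}
So $B_n$ preserves $\ker\pi$, and $K\pi=\pi B_n$ defines an invertible operator
$K$ on each $F_n$.

\begin{lemma}\label{root}
On $F_n$ one has $K=q^{n(n-N)/2}\,v'{}^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{B} and \eqref{G},
\[
B_n^2=(1\otimes B_{n-1})\,B_n\,s_{n-1}\cdots s_1
=(1\otimes B_{n-1}^2)\,(s_1\cdots s_{n-1})(s_{n-1}\cdots s_1).
\]
The last two factors together are $q^{2n-2}$ times the double braiding of $V$ with
$V^{\otimes(n-1)}$. By \eqref{ribbon} they act as
$q^{2n-1-N}(1\otimes w)\Delta(w^{-1})$. By induction $B_n^2$ acts as
$q^{n(n-N)}w^{-1}$, so that $K^2=q^{n(n-N)}w'{}^{-1}$ on $F_n$.

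It remains to see that $K$ is the positive square root. At $q=1$, $B_n$ reverses the
tensor factors and $F$ is commutative, so $K=1$. This settles the formal case,
since a square root of the form $1+O(h)$ is unique. For numerical $q$, $K^2$ is
diagonalizable with positive eigenvalues, so $K$ is diagonalizable with real
nonzero eigenvalues. In the basis of ordered monomials $K$ is continuous in $q>0$.
No eigenvalue can therefore change sign, and all are positive.
\end{proof}

\begin{lemma}\label{inter}
On $F$ one has $\hat\partial_iK=K\partial_i$.
\end{lemma}

\begin{proof}
Define $D,\hat D:F_n\to V\otimes F_{n-1}$ by $Df=x^i\otimes\partial_if|$ and
$\hat Df=x^i\otimes\hat\partial_if|$. Iterating the Leibniz rules \eqref{dx} and
\eqref{hat}, and using \eqref{vac}, gives
\[
D\pi=(1\otimes\pi)\sum_{m=0}^{n-1}s_1\cdots s_m,\qquad\qquad
\hat D\pi=(1\otimes\pi)\sum_{m=0}^{n-1}s_1^{-1}\cdots s_m^{-1},
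\]
where the terms $m=0$ are $1$. By \eqref{G} and \eqref{B},
\[
s_1^{-1}\cdots s_m^{-1}\,B_n=B_n\,s_{n-1}^{-1}\cdots s_{n-m}^{-1}
=(1\otimes B_{n-1})\,s_1\cdots s_{n-1-m}.
\]
Summing over $m$ and applying $1\otimes\pi$ we get $\hat DK=(1\otimes K)D$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Formula \eqref{T1} is part of the definition \eqref{star}.

\paragraph{The derivatives.}
On $F_n$ the two lemmas give
\[
q^{-N}\hat\partial^h=q^{-N}K\partial^hK^{-1}
=q^{\frac{1-N}2-n}\,v'{}^{-1}\partial^hv' .
\]
The scalar is equal to $q^{\frac{1-N}2}\Lambda$ on $F_n$. It is also
$q^{[(n-1+N/2)^2-(n+N/2)^2]/2}$, which by \eqref{tilde} is the factor that turns
$v'{}^{-1}\partial^hv'$ into $\tilde v'{}^{-1}\partial^h\tilde v'$. With
\eqref{star} this proves both equalities in \eqref{T3}.

For numerical $q\neq1$ they also hold on $\bar F$. Indeed, by \eqref{rs} each member
sends $r^sf$, $f\in F_n$, to $r^s$ times a Laurent polynomial in $q^s$, and these
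polynomials agree for $s=0,2,4,\dots$

\paragraph{The differentials.}
Let $f\in\bar F$ have degree $n$. Iterating \eqref{xxi}, \eqref{hat}, the first
relation \eqref{rs} and its $\star$-image, we see that $\xi$ and $\hat\xi$ move
past $f$ by the braiding:
\begin{equation}\label{move}
f\xi^l=q^n\rho^l_h(\R^{(1)})\,\xi^h\,(f\tl\R^{(2)}),\qquad
\hat\xi^jf=q^n(f\tl\R^{(1)})\,\rho^j_l(\R^{(2)})\,\hat\xi^l .
\end{equation}
To compute $\hat\xi^jf|$, move $\hat\xi$ to the right by the second rule, replace it
by $q^N\xi$ according to \eqref{vac}, and move it back by the first rule. The result
is the double braiding,
\[
\hat\xi^jf|=q^{N+2n}\rho^j_h(T^{(1)})\,\xi^h\,(f\tl T^{(2)}).
\]
Contract with $g_{ji}$. By \eqref{Srho} and
$ST^{(1)}\otimes T^{(2)}=T^{(2)}\otimes S^{-1}T^{(1)}$,
\[
\xi^{i\,\star}f|=q^{N+2n}\,\xi^hg_{hj}\,\rho^j_i(T^{(2)})\,(f\tl S^{-1}T^{(1)})
=q^N\xi^hg_{hj}\,Z'{}^j_i\,\Lambda^{-2}f| ,
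\]
which is \eqref{T2}.

\paragraph{The invariant 1-forms.}
The inverse of the first rule \eqref{move} is
\[
\xi^if=q^{-n}\,(f\tl\R^{-1(2)})\,\rho^i_j(\R^{-1(1)})\,\xi^j .
\]
Since $v$ is central and the action of $\Uq$ preserves the degree, this and
\eqref{ext} show that $\tilde v'$, and so $\tilde w'$, commutes with the $\xi^i$.

Let $\sigma^i$ be either $\partial^i$ or $r^{-2}x^i$. In both cases
$\sigma^h\xi^i=q^{-1}\hat R^{hi}_{jk}\xi^j\sigma^k$, so
$\xi\cdot\sigma=q^N\sigma\cdot\xi$ by \eqref{proj}. Write
$\sigma^{i\,\star}=\bar\sigma^jg_{ji}$. Then $\bar\sigma$ is respectively
$-\tilde v'{}^{-1}\partial\,\tilde v'$ or $\sigma$, and it is a vector which lowers
the degree by one. Taking $u=w^{-1}$ in \eqref{cross} and using \eqref{ribbon} gives
$w'\bar\sigma^jw'{}^{-1}=q^{N-1}Z'{}^j_i\bar\sigma^i$. Counting degrees gives
$q^{-\eta'^2}\bar\sigma^jq^{\eta'^2}=q^{N+1}\Lambda^{-2}\bar\sigma^j$. Hence
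\[
\tilde w'\,\bar\sigma^j\,\tilde w'{}^{-1}=q^{2N}Z'{}^j_i\,\Lambda^{-2}\bar\sigma^i ,
\]
and by \eqref{T2}
\[
(\xi\cdot\sigma)^\star=q^N(\sigma\cdot\xi)^\star
=q^N\sum_i\xi^{i\,\star}\bar\sigma^i
=\xi^hg_{hj}\,\tilde w'\bar\sigma^j\tilde w'{}^{-1}
=\tilde w'\,(\xi\cdot\bar\sigma)\,\tilde w'{}^{-1}.
\]
For $\sigma=\partial$ this is \eqref{T4}, because $\tilde w'=\tilde v'{}^2$. For
$\sigma=r^{-2}x$ it is \eqref{T5}. \qed

\end{document}
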